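# The inclusion problem for k-intersection bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decide whether the classes of $k$-intersection bodies increase with $k$. Every convex $k$-intersection body in $\mathbb R^n$ is an $m$-intersection body if and only if $k$ divides $m$ or $m\ge n-3$. For convex bodies, we also determine all inclusions between these classes and Zhang's generalized intersection bodies. Finally, we show that the set of $p>0$ for which a Banach space embeds in $L_{-p}$ can be any closed additive semigroup.

## 1. Introduction

All bodies are origin-symmetric, and $|x|$ is the Euclidean norm. Let $K\subset\mathbb R^n$ be a star body with Minkowski functional $\|\cdot\|_K$, and let $0<p<n$.

- We write $K\in\mathcal I_p^n$ if $\|\cdot\|_K^{-p}$ is a positive definite distribution. For convex $K$, one says that $(\mathbb R^n,\|\cdot\|_K)$ *embeds in $L_{-p}$*. For an integer $k$, $\mathcal I_k^n$ is Koldobsky's class of *$k$-intersection bodies* [K1].
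- We write $K\in\mathcal{BP}_p^n$ if $\|\cdot\|_K^{-p}$ is a uniform limit on the sphere of finite sums $\sum Q_i^{-p/2}$, where the $Q_i$ are positive definite quadratic forms. By Grinberg and Zhang [GZ], $\mathcal{BP}_k^n$ is Zhang's class [Z], which governs the Busemann–Petty problem for sections of codimension $k$.

For $0<p<q\le2$, the space $L_q$ embeds isometrically in $L_p$. The *inclusion problem* asks whether this monotonicity continues to negative exponents:

> If a normed space embeds in $L_{-p}$, does it embed in $L_{-q}$ for all $p<q<n$? In particular, is every $k$-intersection body an $m$-intersection body for $k<m$?

It appears as a conjecture in [S] and as an open problem in [Y, KZ, KPZ].

### Best previous results

1. $\mathcal{BP}_k^n\subset\mathcal I_k^n$ (Koldobsky [K1]), with equality for $k=1$ (Goodey and Weil [GW]).
2. Every convex body lies in $\mathcal I_q^n$ when $q\ge n-3$ (Koldobsky, see [K2]). For $n\ge4$, every convex body lies in $\mathcal{BP}_m^n$ for integers $m\ge n-3$. The case $m=n-1$ is trivial. The cases $m=n-3,n-2$ follow from the recent theorem of Lin, Liu and Xiong [LLX] and from [Z, Theorem 7].
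3. For $\mathcal C=\mathcal I$ or $\mathcal{BP}$ and $k+l<n$, one has $\mathcal C_k^n\cap\mathcal C_l^n\subset\mathcal C_{k+l}^n$. Hence $\mathcal C_k^n\subset\mathcal C_m^n$ when $k\mid m$ (E. Milman [M1]).
4. The *reverse* inclusions fail (Schlieper [S], Yaskin [Y]). Kalton and Zymonopoulou [KZ] constructed, for $0<p<n-3$, an $n$-dimensional space that embeds in $L_{-q}$ exactly when $p\le q<n$.
5. For $2\le k\le n-2$ there is a star body in $\mathcal I_k^n\setminus\mathcal{BP}_k^n$ (E. Milman [M2]). That example is not convex; see [KPZ].

To my knowledge, no counterexample to the inclusion problem was known, even among star bodies.

### New results

**Theorem 1.** *Let $p,q>0$ with $q/p\notin\mathbb Z$, and let $n>3+\max(q,q/p)$. There is a convex body $K\subset\mathbb R^n$, arbitrarily $C^2$-close to the Euclidean ball, such that*
$$\|x\|_K^{-p}=|x|^{-p}+\sum_{j=0}^{\lceil q/p\rceil}Q_j(x)^{-p/2}$$
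*with positive definite quadratic forms $Q_j$, and $K\notin\mathcal I_q^n$.*

*Consequently, for $1\le p<n$ and $0<q<n$, every $n$-dimensional normed space that embeds in $L_{-p}$ also embeds in $L_{-q}$ if and only if $q/p$ is an integer or $q\ge n-3$.*

For example, $\mathbb R^7$ contains a convex 2-intersection body that is not a 3-intersection body.

**Theorem 2.** *Let $n\ge4$ and let $1\le k,m\le n-1$ be integers. Restrict all classes to convex bodies.*

*(a) Each of the inclusions $\mathcal I_k^n\subset\mathcal I_m^n$, $\ \mathcal{BP}_k^n\subset\mathcal{BP}_m^n$ and $\mathcal{BP}_k^n\subset\mathcal I_m^n$ holds if and only if $k\mid m$ or $m\ge n-3$.*

*(b) The inclusion $\mathcal I_k^n\subset\mathcal{BP}_m^n$ holds if and only if $k=1$ or $m\ge n-3$.*

The "if" statements are items 1–3 above. Our contribution is the "only if" direction, which does not use [LLX]. The case $m=k$ of (b) settles, for convex bodies, Koldobsky's question [K1] whether $\mathcal I_k^n=\mathcal{BP}_k^n$.

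For an infinite-dimensional real Banach space $X$, let $\Sigma(X)$ be the set of $p>0$ such that every finite-dimensional subspace of dimension greater than $p$ embeds in $L_{-p}$. Additivity and closedness turn out to be the only restrictions on this set.

**Theorem 3.** *A set $S\subset(0,\infty)$ equals $\Sigma(X)$ for some $X$ if and only if $S$ is closed in $(0,\infty)$ and $S+S\subset S$. One can take $X$ to be $(1+\varepsilon)$-isomorphic to $\ell_2$, with the unit ball of each $n$-dimensional subspace lying in $\mathcal{BP}_p^n$ for all $p\in S\cap(0,n)$.*

Combined with Lemma 2.1(c), this gives, for instance, in every large dimension a convex body that is a $k$-intersection body exactly when $k\notin\{1,2,4,7\}$.

### Method

The Fourier transform of $|x|^{-q}\Phi(x/|x|)$ is, up to normalization, the analytically continued $\alpha$-cosine transform of $\Phi$ with $\alpha=q-n$. Alesker, Gourevitch and Sahi [AGS] study the $\alpha$-cosine transform as a $GL(n)$-equivariant family. Equivariance lets them descend to lower-dimensional slices with the same $\alpha$. Differential operators shift $\alpha$ by 2, and at special values the kernel collapses to a Radon transform.

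Our descent resembles theirs, and Lemma 6.2 applies the shift, in rank one, to positivity. For Theorem 1, a degenerating linear map reduces the problem to a hyperplane. When $p\ge1$, this descent preserves $\alpha$ and lowers the power of the unknown function by one. Preserving $\alpha$ is what gives the sharp dimension. For Theorem 3, the shift by differential operators turns positivity into a sign condition on Taylor coefficients. We prove the required statements directly.

Perturbing the ball by a flat ellipsoid is a device also used in [Y]. The final obstruction in Theorem 1 is the sign of $s(s-1)\cdots(s-\lceil s\rceil)$, as in the theorem of FitzGerald and Horn [FH] on Hadamard powers.

## 2. Preliminaries

A *test function* will mean a real even Schwartz function $\psi$ with $\widehat\psi\ge0$. A real, even, locally integrable homogeneous function $F$ is positive definite (p.d.) exactly when $\int F\psi\ge0$ for all test functions. This property is $GL(n)$-invariant.

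Consider the real even continuous functions on $\mathbb R^n\setminus\{0\}$ that are homogeneous of degree $-p$, with the topology of uniform convergence on the sphere. For $0<p<n$, let $\mathcal P_p$ be the closed cone of those that are p.d. For $p>0$, let $\mathcal E_p$ be the closed convex cone generated by the functions $Q^{-p/2}$, with $Q$ a positive definite quadratic form. Then $\mathcal E_p\subset\mathcal P_p$ for $p<n$, and $\mathcal E_p$ is preserved by pullback under injective linear maps.

We use the classical Dirichlet (Feynman parameter) formula. For $A_i,\beta_i>0$,
$$\prod_iA_i^{-\beta_i}=\mathbb E\Big(\sum_i s_iA_i\Big)^{-\sum\beta_i},\tag{1}$$
where $(s_i)$ has density proportional to $\prod s_i^{\beta_i-1}$ on the simplex $s_i>0$, $\sum s_i=1$.

The next lemma is known [M1, KKYY]. We include the short proofs.

**Lemma 2.1.**

(a) *$\mathcal E_p\cdot\mathcal E_q\subset\mathcal E_{p+q}$.*

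(b) *$\mathcal P_p\cdot\mathcal P_q\subset\mathcal P_{p+q}$ if $p+q<n$.*

(c) *If $F\in\mathcal P_p$ and $H$ is a subspace with $\dim H>p$, then $F|_H$ is p.d.*

(d) *$\mathcal P_p=\mathcal E_p$ if $0<p<1$.*

*Proof.* (a) follows from (1).

(b) Convolve both factors with a Gaussian approximate identity. The results are continuous p.d. functions, so their product is p.d. They are bounded by $C|x|^{-p}$ and $C|x|^{-q}$, uniformly in the width of the Gaussian. Apply dominated convergence.

(c) Write $x=(x',y)\in H^\perp\times H$. Test $F(\varepsilon x',y)$ against $e^{-|x'|^2}\psi(y)$ and let $\varepsilon\to0$, using $|F(\varepsilon x',y)|\le C|y|^{-p}$.

(d) Let $F\in\mathcal P_p$. Then $\widehat F$ is a positive homogeneous measure, of the form $r^{p-1}dr\,d\mu(\xi)$ in polar coordinates. Hence $F(x)=C\int|\langle x,\xi\rangle|^{-p}d\mu(\xi)$ almost everywhere, with $C>0$.

By Hahn–Banach, it suffices to show that $\int F\,d\nu\ge0$ for every signed measure $\nu$ on the sphere that is nonnegative on $\mathcal E_p$. Averaging over small rotations, we may assume that $\nu$ has a smooth density. Taking $Q=\langle x,\xi\rangle^2+\varepsilon|x|^2$ and $\varepsilon\to0$ gives $\int|\langle x,\xi\rangle|^{-p}d\nu(x)\ge0$ for every unit vector $\xi$. Now integrate against $\mu$. ∎

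**Convexity criterion.** Let $g$ be even, $0$-homogeneous and $C^2$ away from the origin of a Hilbert space. If $g$, $Dg$ and $D^2g$ are small enough on the unit sphere, then $|x|e^{-g(x)}$ is a norm. Indeed, the Hessian of its square is then close to twice the identity.

## 3. Descent to a hyperplane and proof of Theorem 1

Write $x=(t,y)\in\mathbb R\times\mathbb R^{N-1}$, with dual variables $(\xi,\eta)$.

**Lemma 3.1.** *Let $N\ge2$, $p>0$, $\sigma\in\mathbb R$ and $\gamma<N-3$. Fix $\kappa$ with $2<\kappa<N-1-\gamma$. Let $\Phi>0$ and $u$ be smooth real even functions on $\mathbb R^N\setminus\{0\}$, homogeneous of degrees $0$ and $-p$. For small $\delta>0$, put*
$$\Phi_\delta(x)=\Phi(x)+\delta^\kappa|x|^p\,u(t/\delta,y),\qquad G_\delta(x)=|x|^{-\gamma}\Phi_\delta(x)^\sigma .$$
*Then $\Phi_\delta\to\Phi$ in $C^2(S^{N-1})$. If $\psi$ is a Schwartz function and $\widehat\psi$ vanishes on a strip $|\xi|<a$, then*
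$$\lim_{\delta\to0}\delta^{-\kappa}\int G_\delta(\delta t,y)\psi(t,y)\,dt\,dy=\sigma\int|y|^{p-\gamma}\Phi(0,y)^{\sigma-1}u(t,y)\psi(t,y)\,dt\,dy.\tag{2}$$

*Proof.* On the unit sphere, $|(t/\delta,y)|\ge1$. The function $u$ and its derivatives are bounded outside the unit ball. So the added term has $C^2$ norm $O(\delta^{\kappa-2})$.

Let $G_0=|x|^{-\gamma}\Phi^\sigma$ and $x_\delta=(\delta t,y)$. The distribution $\widehat{G_0}$ is homogeneous of degree $\gamma-N$ and smooth away from the origin [H, Theorems 7.1.16 and 7.1.18]. The Fourier transform of $x\mapsto G_0(x_\delta)$ is $\delta^{-1}\widehat{G_0}(\xi/\delta,\eta)$, which is $O(\delta^{N-1-\gamma})$ uniformly on $|\xi|\ge a/2$. Therefore
$$\int G_0(x_\delta)\psi(x)\,dx=o(\delta^\kappa).$$

Next, $\Phi_\delta(x_\delta)=\Phi(x_\delta)+\delta^\kappa|x_\delta|^pu(x)$. Since $|y|\le|x_\delta|\le|x|$, the factor $|x_\delta|^pu(x)$ is uniformly bounded. By the mean value theorem,
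$$\delta^{-\kappa}|G_\delta(x_\delta)-G_0(x_\delta)|\le C|x_\delta|^{-\gamma}\le C(|y|^{-\gamma}+|x|^{-\gamma}).$$
The right side is integrable against $|\psi|$, because $\gamma<N-1$. For $y\neq0$, the quotient $\delta^{-\kappa}(G_\delta-G_0)(x_\delta)$ tends to $\sigma|y|^{p-\gamma}\Phi(0,y)^{\sigma-1}u(x)$. Dominated convergence gives (2). ∎

Fix a nonzero test function $\chi$ on $\mathbb R$ with $\widehat\chi$ supported in $1\le|\xi|\le2$. Note that $\chi(0)>0$. Put $c=\min(p,1)$.

**Proposition 3.2 (descent).** *In Lemma 3.1, take $u=|x|^{-p}$. If*
$$\sigma\,|y|^{-(\gamma-c)}\Phi(0,y)^{\sigma-1}\tag{3}$$
*is not p.d. on $\mathbb R^{N-1}$, then $G_\delta$ is not p.d. on $\mathbb R^N$ for all small $\delta$.*

*Proof.* For $r>0$ and $R\ge3$, let
$$J_R(r)=\int_{\mathbb R}(1+t^2/r^2)^{-p/2}\chi(t/R)\,dt.$$
We claim that there are numbers $a_R>0$ such that
$$\lim_{R\to\infty}a_RJ_R(r)=r^c,\qquad|a_RJ_R(r)|\le Cr^c(1+|\log r|).\tag{4}$$

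If $p>1$, then $\int(1+t^2/r^2)^{-p/2}dt=C_pr$, and we take $a_R=(C_p\chi(0))^{-1}$.

If $p\le1$, write
$$J_R(r)=R^{1-p}r^pI(r/R),\qquad I(\varepsilon)=\int(\varepsilon^2+\tau^2)^{-p/2}\chi(\tau)\,d\tau.$$
For $p<1$, the function $I$ is bounded and continuous at $0$. Its value $I(0)$ is a positive multiple of $\int|\xi|^{p-1}\widehat\chi>0$. Take $a_R=R^{p-1}/I(0)$. For $p=1$, we have $I(\varepsilon)=2\chi(0)\log^+(1/\varepsilon)+O(1)$ uniformly in $\varepsilon>0$. Take $a_R=(2\chi(0)\log R)^{-1}$. This proves (4).

Choose a test function $\varphi$ on $\mathbb R^{N-1}$ whose integral against (3) is negative. Apply (2) to the test function $\psi=\chi(t/R)\varphi(y)$. The right side of (2) equals
$$\sigma\int|y|^{-\gamma}\Phi(0,y)^{\sigma-1}J_R(|y|)\varphi(y)\,dy.$$
By (4) and dominated convergence, this is negative for large $R$. Fix such an $R$. Then $G_\delta(\delta t,y)$ is not p.d. for small $\delta$. By $GL(N)$-invariance, neither is $G_\delta$. ∎

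**Proof of Theorem 1.** Put $s=q/p$ and $d=\lceil s\rceil$. Then $d\le n-3$. Define
$$V_j=\{x\in\mathbb R^n:x_1=\dots=x_j=0\},\qquad\sigma_j=s-j,\qquad\gamma_j=q-jc.$$
For $0\le j\le d$, we have $\gamma_j<\dim V_j-3$. For $p\ge1$, this is the hypothesis $q<n-3$. For $p<1$, it follows from
$$q+j(1-p)\le sp+d(1-p)<d\le n-3.$$
Choose $\kappa_j$ with $2<\kappa_j<\dim V_j-1-\gamma_j$.

Start with $\Phi^{(d+1)}=1$. For $j=d,d-1,\dots,0$, define on $\mathbb R^n$
$$\Phi^{(j)}=\Phi^{(j+1)}+\delta_j^{\kappa_j}|x|^p\Big(\delta_j^{-2}x_{j+1}^2+\sum_{i\ne j+1}x_i^2\Big)^{-p/2}.$$
We choose the $\delta_j$ successively, each arbitrarily small, so that
$$|x|^{-\gamma_j}\big(\Phi^{(j)}\big)^{\sigma_j}\ \text{ is not p.d. on }V_j.\tag{$*_j$}$$
To do so, apply Proposition 3.2 on $V_j$ with $t=x_{j+1}$. For $j=d$ we have $\sigma_d<0$. So (3) is a negative function, and testing against a Gaussian shows that it is not p.d. For $j<d$ we have $\sigma_j>0$, and the hypothesis of the proposition is exactly $(*_{j+1})$.

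Define $\|x\|_K^{-p}=|x|^{-p}\Phi^{(0)}(x)$. This has the required form. Also $\|\Phi^{(0)}-1\|_{C^2(S^{n-1})}=O(\sum\delta_j^{\kappa_j-2})$, so $K$ is convex and as close to the ball as we wish. By $(*_0)$, the function $\|x\|_K^{-q}=|x|^{-q}(\Phi^{(0)})^s$ is not p.d.

If $p\ge1$, the hypothesis on $n$ reduces to $q<n-3$. The last assertion of the theorem now follows from Lemma 2.1(b) and item 2 of the introduction. ∎

This has a consequence of Busemann–Petty type. Note that it allows $m>k$, in which case comparison fails for the lower-dimensional sections.

**Corollary 3.3.** *Let $k<n$ and $m\le n-4$ be positive integers with $k\nmid m$. There is a convex body $K\subset\mathbb R^n$ with both of the following properties.*

*(i) If $L$ is a star body and $\operatorname{vol}(K\cap H)\le\operatorname{vol}(L\cap H)$ for all subspaces $H$ of codimension $k$, then $\operatorname{vol}K\le\operatorname{vol}L$.*

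*(ii) The same implication in codimension $m$ fails for some convex $L$.*

*Proof.* Take $K\in\mathcal{BP}_k^n\setminus\mathcal I_m^n$ from Theorem 1. Property (i) holds for every body in $\mathcal{BP}_k^n$ [Z].

For (ii), choose a test function with $\int\|x\|_K^{-m}\psi<0$. Define the radial function of $L$ by
$$\rho_L(\theta)^{n-m}=\rho_K(\theta)^{n-m}+\varepsilon(n-m)\int_0^\infty\psi(r\theta)r^{n-m-1}dr.$$
For small $\varepsilon>0$, the body $L$ is convex. The volume of its section by $H$ exceeds that of $K$ by $\varepsilon\int_H\psi$, which is a positive multiple of $\int_{H^\perp}\widehat\psi\ge0$. The derivative of $\operatorname{vol}L$ at $\varepsilon=0$ is $\int\|x\|_K^{-m}\psi<0$. ∎

## 4. Proof of Theorem 2

If $k\nmid m$ and $m\le n-4$, Theorem 1 gives a convex body in $\mathcal{BP}_k^n\setminus\mathcal I_m^n$. It violates all three inclusions in (a). It remains to construct a convex body in $\mathcal I_k^n\setminus\mathcal{BP}_m^n$ when $k\ge2$ and $m\le n-4$.

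*A functional that is nonnegative on $\mathcal E_m$.* On $\mathbb R\times\mathbb R^{n-1}$, let
$$\psi(t,y)=\chi(t)\varphi(y),\qquad\varphi(y)=(n-m-|y|^2)e^{-|y|^2/2}.$$
Then $\widehat\varphi$ is a positive multiple of $(|\eta|^2-(m-1))e^{-|\eta|^2/2}$. Its integral over an affine $(m-1)$-plane at distance $r$ from the origin is a positive multiple of $r^2e^{-r^2/2}\ge0$.

It follows that $\int_E\widehat\psi\ge0$ for every $m$-dimensional subspace $E$. If $E\subset\{\xi=0\}$, the integrand vanishes. Otherwise, slice $E$ by the hyperplanes $\xi=\text{const}$.

Hence $\int_H\psi\ge0$ for every subspace $H$ of codimension $m$. The measure $|x|^{-m}dx$ is a rotation average of Lebesgue measures on such subspaces. By a linear change of variables, each $Q^{-m/2}dx$ is also a positive mixture of them. Therefore
$$\int F\psi\ge0\qquad\text{for all }F\in\mathcal E_m.\tag{5}$$

*The body.* Choose a nonzero even function $v\ge0$ that is smooth away from the origin, homogeneous of degree $k-n$, and supported in the cone $|\eta|\le|\xi|$. Then $u_0=\widehat v$ belongs to $\mathcal P_k$ and is smooth away from the origin. For $y\ne0$,
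$$U(y):=\int u_0(t,y)\chi(t)\,dt=\iint v(\xi,\eta)\widehat\chi(\xi)e^{-i\langle y,\eta\rangle}d\xi\,d\eta.$$
The function $v\widehat\chi$ is smooth, nonnegative, nonzero and compactly supported. So $U$ extends to a bounded continuous function with $U(0)>0$.

Apply Lemma 3.1 with $N=n$, $p=k$, $\gamma=m$, $\sigma=m/k$, $\Phi=1$ and $u(t,y)=u_0(t,\lambda y)$, where $\lambda>0$. The right side of (2) is $\sigma\int|y|^{k-m}U(\lambda y)\varphi(y)\,dy$. As $\lambda\to0$, it tends to
$$\sigma U(0)\int|y|^{k-m}\varphi(y)\,dy=\sigma U(0)\,(1-k)\int|y|^{k-m}e^{-|y|^2/2}dy<0.$$
Fix $\lambda$ small, and then $\delta$ small. By (2), (5) and the $GL(n)$-invariance of $\mathcal E_m$, we get $G_\delta\notin\mathcal E_m$.

Define $K$ by
$$\|x\|_K^{-k}=|x|^{-k}+\delta^\kappa u_0(t/\delta,\lambda y).$$
This body is convex by Lemma 3.1, and it lies in $\mathcal I_k^n$. Since $\|x\|_K^{-m}=G_\delta$, it does not lie in $\mathcal{BP}_m^n$. ∎

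## 5. An algebraic model for Theorem 3

For a finite set $V$, let $A_V=\mathbb R[z_i:i\in V]/(z_i^2:i\in V)$. It has the basis $z^B=\prod_{i\in B}z_i$, $B\subset V$. Write $f\ge0$ if all coefficients of $f$ are nonnegative. If $f$ has constant term 1, then $f^t=\exp(t\log f)$ is defined for all real $t$, and its coefficients are polynomials in $t$.

Let $P\subset(0,\infty)$ be nonempty and compact. Let $\langle P\rangle$ be the set of finite sums of elements of $P$, including $0$. Call $f$ *admissible* if it has constant term 1 and $f^p\ge0$ for all $p\in P$.

**Proposition 5.1.** *For every real $q\notin\langle P\rangle$, there are a finite set $V$ and an admissible $f\in A_V$ such that $f^q\not\ge0$.*

*Proof.* If $q<0$, take $f=1+z$. Now let $q>0$. We use induction on the least integer $j\ge0$ with $q<j\min P$.

*Step 1.* For each $p\in P$, the induction hypothesis applies to $q-p$. It gives an admissible $f_p$ with $f_p^{q-p}\not\ge0$. The negative coefficient persists for nearby exponents, so by compactness finitely many of the $f_p$ serve all of $P$. Multiply them, using disjoint sets of variables. We obtain an admissible $g$ in some $A=A_V$ such that
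$$g^{q-p}\not\ge0\qquad\text{for all }p\in P.\tag{6}$$
If $g^q\not\ge0$, we are done. So assume $g^q\ge0$.

*Step 2.* We construct one linear functional that witnesses (6) for all $p$ at once. This uses the second-moment argument familiar from finite de Finetti theorems [DF].

Let $L:A\to\mathbb R$ be the sum of the coefficients. Put
$$K_p=\{g^pa:\ a\ge0,\ L(g^pa)=1\},\qquad v=g^q/L(g^q).$$
The set $K_p$ is the convex hull of the points $g^pz^B/L(g^pz^B)$, whose denominators are at least 1. Thus $\bigcup_{p\in P}K_p$ is compact. By (6), it does not contain $v$. Fix an inner product on $A$ and numbers $0<r\le R$ with $r\le|y-v|\le R$ on this union.

Put $Ty=y-L(y)v$. Identify $A^{\otimes N}$ with $A_W$, where $W=V\times\{1,\dots,N\}$. Define a linear functional on it by
$$\Gamma(y_1\otimes\dots\otimes y_N)=\sum_{i\ne j}\langle Ty_i,Ty_j\rangle\prod_{l\ne i,j}L(y_l)-\prod_lL(y_l).$$
Then $\Gamma(v^{\otimes N})=-1$. If $y_1,\dots,y_N\in K_p$, their average also lies in $K_p$, so
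$$\Gamma(y_1\otimes\dots\otimes y_N)=\Big|\sum_i(y_i-v)\Big|^2-\sum_i|y_i-v|^2-1\ge N^2r^2-NR^2-1.$$
Choose $N$ so that the right side is positive. Then $G=g^{\otimes N}$ is admissible, and
$$\Gamma(G^pz^B)\ge0\quad(p\in P,\ B\subset W),\qquad\Gamma(G^q)<0.$$

*Step 3.* Let $h=\sum_{B\subset W}\Gamma(z^B)z^{W\setminus B}$. For every $a\in A_W$, the coefficient of $z^{W\setminus B}$ in $ah$ equals $\Gamma(az^B)$. Thus $G^ph\ge0$ for $p\in P$, while $G^qh\not\ge0$.

With a new variable $z_0$, put $f=G(1+z_0h)$. Then $f^t=G^t+tz_0G^th$. So $f$ is admissible and $f^q\not\ge0$. ∎

**Corollary 5.2.** *Let $q>0$ and $q\notin\langle P\rangle$. There are $d\ge1$ and a polynomial $b(t)$ with $b(q)<0$ that have the following property. For every $D$, there is a real polynomial $H(z_1,\dots,z_d)$ with $H(0)=0$ such that the Taylor coefficients of $e^{tH}=\sum_\alpha b_\alpha(t)z^\alpha$ satisfy*
$$b_{(1,\dots,1)}=b,\qquad b_\alpha(p)\ge0\quad(|\alpha|\le D,\ p\in P).$$

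*Proof.* Take $f$ from Proposition 5.1. Choose a monomial with negative coefficient in $f^q$, call it $z_1\cdots z_d$, and set the other variables to zero. Let $b(t)$ be its coefficient in $f^t$.

Start with the multilinear polynomial $H$ representing $\log f$. Adding monomials that are not squarefree does not affect the squarefree coefficients of $e^{tH}$. Adding $Cz^\alpha$ increases $b_\alpha(t)$ by $Ct$ and changes no other coefficient of degree at most $|\alpha|$. Treat the non-squarefree $\alpha$ with $|\alpha|\le D$ in order of increasing degree, taking $C$ large each time. This works because $P$ is compact and $\min P>0$. ∎

## 6. Proof of Theorem 3

Fix $d$. For $x\in\mathbb R^n$ with $n\ge d$, write
$$w=w(x)=(x_1^2,\dots,x_d^2)/|x|^2,\qquad Q(x)=|x|^2+x_1^2+\dots+x_d^2.$$
Let $\mathcal A$ be the Banach algebra of real power series $R(w)=\sum r_\alpha w^\alpha$ with finite norm $\|R\|=\sum4^{|\alpha|}|r_\alpha|$. We write $(a)_j=a(a+1)\cdots(a+j-1)$.

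The first lemma absorbs error terms, uniformly in the dimension.

**Lemma 6.1.** *If $t>0$ and $\|R\|\le2^{-d}t$, then $Q^{-t}e^{R(w)}\in\mathcal E_{2t}$ for every $n\ge d$.*

*Proof.* Since $\mathcal E_{2t}$ is closed, we may assume that $R$ is a polynomial. Let $\mathcal F$ denote the Fourier transform. In one variable,
$$\mathcal F\big(e^{-(1+\zeta)x^2}\big)=\sqrt\pi\,(1+\zeta)^{-1/2}e^{-\xi^2/(4(1+\zeta))}.$$
For $|\zeta|=1/2$, we have $|1+\zeta|\ge\frac12$ and $\operatorname{Re}\frac1{1+\zeta}\ge\frac12$. So the modulus of this expression is at most $2\mathcal F(e^{-2x^2})$. Cauchy's estimate in $\zeta$, applied in each of the first $d$ coordinates, gives
$$\big|\mathcal F(x^{2\alpha}e^{-|x|^2})\big|\le2^{d+|\alpha|}\alpha!\;\mathcal F(e^{-Q}).$$

Let $N>2t$ be an integer and put $a=t/N<1/2$. For $j\ge1$ we have $(a)_j\ge a(j-1)!$. Hence $a\,\alpha!/(a)_{|\alpha|}\le2^{|\alpha|}$ for all $\alpha$. It follows that
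$$k(x)=e^{-Q(x)}+\frac at\sum_\alpha\frac{r_\alpha}{(a)_{|\alpha|}}x^{2\alpha}e^{-|x|^2}$$
satisfies $\widehat k\ge(1-2^d\|R\|/t)\,\mathcal F(e^{-Q})\ge0$. Consequently,
$$F_N(x):=\frac1{\Gamma(a)}\int_0^\infty k(\sqrt v\,x)v^{a-1}dv=Q^{-a}+\frac1N|x|^{-2a}R(w)$$
is p.d. By Lemma 2.1(d) and (a), $F_N\in\mathcal E_{2a}$ and $F_N^N\in\mathcal E_{2t}$. Finally,
$$F_N^N=Q^{-t}\Big(1+\frac1N\big(Q/|x|^2\big)^{t/N}R(w)\Big)^N\longrightarrow Q^{-t}e^{R(w)}$$
uniformly on the sphere as $N\to\infty$. ∎

Next comes the differential test. Let $r>0$, and let $\Psi$ be smooth on $[0,1]^d$ and holomorphic near $0$. Put
$$\widetilde\Psi(\tau)=\Big(1-\sum\tau_i\Big)^{-r/2}\Psi\Big(\frac{-\tau}{1-\sum\tau_i}\Big).$$
For an integer $\ell\ge1$, let $\Lambda_\ell(\Psi)$ be the coefficient of $(\tau_1\cdots\tau_d)^\ell$ in $\widetilde\Psi$, divided by
$$B_\ell=\frac{(r/2)_{\ell d}}{(\ell!)^d}\ \ge\ \frac r{2\ell d}.$$
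If $\Psi=(1+\sum a_iw_i)^{-r/2}$, then $\widetilde\Psi=(1-\sum(1+a_i)\tau_i)^{-r/2}$. Thus
$$\Lambda_\ell\Big(\big(1+\textstyle\sum a_iw_i\big)^{-r/2}\Big)=\prod_i(1+a_i)^\ell.\tag{7}$$

**Lemma 6.2.** *If $F=|x|^{-r}\Psi(w)$ is p.d. on $\mathbb R^n$ and $n>d+r+2\ell d$, then $\Lambda_\ell(\Psi)\ge0$.*

*Proof.* The distribution $(-1)^{\ell d}\partial_1^{2\ell}\cdots\partial_d^{2\ell}F$ is p.d. It is homogeneous of degree $-r-2\ell d>-n$, so it has no part supported at the origin and equals the pointwise derivative. By Lemma 2.1(c), its restriction to $\{0\}\times\mathbb R^{n-d}$ is p.d.

For a unit vector $y\in\mathbb R^{n-d}$ and small $x_1,\dots,x_d$, we have $F(x_1,\dots,x_d,y)=\widetilde\Psi(-x_1^2,\dots,-x_d^2)$. So the restriction equals
$$((2\ell)!)^dB_\ell\,\Lambda_\ell(\Psi)\,|y|^{-r-2\ell d}.$$
Testing against a Gaussian gives the claim. ∎

**Proposition 6.3.** *Let $P\subset(0,\infty)$ be nonempty and compact, and let $q>0$, $q\notin\langle P\rangle$. There are $d$ and a compact interval $J\subset(0,\infty)$, with $q$ in its interior, such that the following holds. For all $\lambda,\varepsilon>0$, there is a smooth function $h$ on $[0,1]^d$ with $h(0)=0$ and $\|h\|_{C^2}<\varepsilon$ such that:*

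*(a) $|x|^{-\lambda p}e^{ph(w)}\in\mathcal E_{\lambda p}$ for all nonzero $p\in\langle P\rangle$ and all $n\ge d$;*

*(b) for all large $n$ and all $r\in J$, the function $|x|^{-r}e^{rh(w)}$ is not p.d. on $\mathbb R^n$.*

*Proof.* Take $d$ and $b$ from Corollary 5.2, and choose $J$ with $\max_Jb<0$. Put $\theta_0=1$ and $\theta_j=(1+\frac1{8j})^j$ for $j\geq 1$. This sequence is strictly increasing. Choose, in this order:

- $\mu\in(0,1)$ with $\mu^d\theta_d>\theta_{d-1}$;
- an integer $D>d$ with $\mu^D(3d)^d<1$;
- the polynomial $H$ of Corollary 5.2 for this $D$;
- $\beta\in(0,1]$ with $2\beta D<\min(\lambda\min P,\ \min J)$.

Let $\phi_i=(1+w_i/8)^{-\beta}$ and $\phi=(\phi_1,\dots,\phi_d)$. Then $\|\phi_i\|=2^\beta\le2$. For a large integer $\ell$, put $M=\mu^\ell$ and
$$h(w)=H(M\phi)-M^D\log\Big(1+\sum w_i\Big).$$
Clearly $h\to0$ in $C^2([0,1]^d)$ as $\ell\to\infty$. Subtracting $h(0)$ at the end affects neither (a) nor (b).

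Write $T_t(z)=\sum_{|\alpha|\le D}b_\alpha(t)z^\alpha$. All constants below are independent of $\ell$, $n$, $p\in P$ and $r\in J$.

*Proof of (a).* By Lemma 2.1(a), it suffices to treat $p\in P$. In $\mathcal A$, we have $e^{pH(M\phi)}=T_p(M\phi)+O(M^{D+1})$ and $T_p(M\phi)=1+O(M)$. So $e^{pH(M\phi)}=T_p(M\phi)e^{R_p}$ with $\|R_p\|=O(M^{D+1})$. With $t=pM^D$, this gives
$$|x|^{-\lambda p}e^{ph(w)}=\Big[|x|^{-(\lambda p-2t)}T_p(M\phi)\Big]\cdot\Big[Q^{-t}e^{R_p(w)}\Big].$$
For large $\ell$, the second factor lies in $\mathcal E_{2t}$ by Lemma 6.1. The first factor is a nonnegative combination of the functions
$$|x|^{-(\lambda p-2t-2\beta|\alpha|)}\prod_i\big(|x|^2+x_i^2/8\big)^{-\beta\alpha_i},\qquad|\alpha|\le D.$$
For large $\ell$, we have $\lambda p-2t-2\beta D>0$, so these functions lie in $\mathcal E_{\lambda p-2t}$. Lemma 2.1(a) now gives (a).

*Proof of (b).* Let $r\in J$, and write $e^{rh}=T_r(M\phi)+E$. We estimate $\Lambda_\ell$ on each term.

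The remainder $E$ is holomorphic and $O(M^D)$ on the polydisc $|w_i|\le1/(2d)$. So $\widetilde E=O(M^D)$ on the polydisc $|\tau_i|\le1/(3d)$. By Cauchy's estimate,
$$|\Lambda_\ell(E)|\le C\ell\,\big(\mu^D(3d)^d\big)^\ell\longrightarrow0.$$

Now let $|\alpha|\le D$. Apply (1) to the factors $1+w_i/8$ with $\alpha_i>0$, with exponents $\beta\alpha_i$, and to the factor $1$, with exponent $r/2-\beta|\alpha|>0$. Together with (7), this gives
$$\Lambda_\ell(\phi^\alpha)=\mathbb E\prod_{i:\,\alpha_i>0}(1+s_i/8)^\ell,$$
where $s_i>0$ and $\sum s_i<1$. If $\alpha$ has $j$ nonzero entries, the arithmetic–geometric mean inequality gives $0\le\Lambda_\ell(\phi^\alpha)\le\theta_j^\ell$.

Fix $\theta$ with $\max(\mu\theta_d,\ \mu^{-d}\theta_{d-1})<\theta<\theta_d$. For $\alpha=(1,\dots,1)$, the event $\prod(1+s_i/8)>\theta$ is a nonempty open subset of the simplex. Its probability is positive and continuous in $r$, hence bounded below on $J$. Therefore $\Lambda_\ell(\phi_1\cdots\phi_d)\ge c_0\theta^\ell$ with $c_0>0$.

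Every other $\alpha$ either has a zero entry or satisfies $|\alpha|\ge d+1$. Since $\max_Jb<0$, there is $c_1>0$ with
$$\Lambda_\ell(e^{rh})\le-c_1(\mu^d\theta)^\ell+C\theta_{d-1}^\ell+C(\mu^{d+1}\theta_d)^\ell+o(1).$$
We have $\mu^d\theta>\theta_{d-1}\ge1$ and $\mu^d\theta>\mu^{d+1}\theta_d$. So the right side is negative for large $\ell$. Lemma 6.2 gives (b). ∎

**Proof of Theorem 3.** The set $\Sigma(X)$ is closed under addition by Lemma 2.1(b). It is closed in $(0,\infty)$ because $\int_{\mathbb R^n}\|x\|^{-p}\psi$ is continuous in $p<n$.

Conversely, let $S$ be closed in $(0,\infty)$, with $S+S\subset S$. If $S$ accumulates at $0$, then $S=(0,\infty)$, and we take $X=\ell_2$. Otherwise, for $q\in(0,\infty)\setminus S$, the set
$$P_q=\big(S\cap(0,q+1]\big)\cup[q+1,2q+2]$$
is compact and satisfies $S\subset\langle P_q\rangle$ and $q\notin\langle P_q\rangle$.

Apply Proposition 6.3 to each pair $(P_q,q)$. The interiors of the resulting intervals cover $(0,\infty)\setminus S$. Choose a countable subcover $J_1,J_2,\dots$, with associated integers $d_1,d_2,\dots$.

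Take successive blocks $I_j$ of coordinates in $\ell_2$, with $|I_j|=d_j$, leaving one unused coordinate between consecutive blocks. Let $w^{(j)}(x)=(x_i^2/|x|^2)_{i\in I_j}$. Choose $h_j$ from Proposition 6.3 with $\lambda=2^{-j}$. Take it so small that $h_j\circ w^{(j)}$ and its first two derivatives are at most $2^{-j}\eta$ on the unit sphere of $\ell_2$. Define
$$\|x\|=|x|\exp\Big(-\sum_jh_j\big(w^{(j)}(x)\big)\Big).$$
For small $\eta$, this is a norm by the convexity criterion, and $e^{-\eta}|x|\le\|x\|\le e^\eta|x|$. Let $X=(\ell_2,\|\cdot\|)$.

Let $p\in S$. On the span $X_N$ of the coordinates up to the end of $I_N$,
$$\|x\|^{-p}=|x|^{-2^{-N}p}\prod_{j=1}^N\Big(|x|^{-2^{-j}p}e^{ph_j(w^{(j)})}\Big).$$
This lies in $\mathcal E_p$ by Proposition 6.3(a) and Lemma 2.1(a). Now let $Y\subset X$ be any finite-dimensional subspace. The coordinate projections $\pi_N:X\to X_N$ are eventually injective on $Y$, and $\|\pi_Nx\|\to\|x\|$ uniformly on the unit sphere of $Y$. Hence $\|\cdot\|^{-p}$ belongs to $\mathcal E_p$ on $Y$. This proves that $p\in\Sigma(X)$, and also the assertion about $\mathcal{BP}_p^n$.

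Finally, let $r>0$ with $r\notin S$, and choose $j$ with $r\in J_j$. On the span of $I_j$ and any finite number of unused coordinates, $\|x\|^{-r}=|x|^{-r}e^{rh_j(w^{(j)})}$. By Proposition 6.3(b), this is not p.d. once that number is large. Thus $r\notin\Sigma(X)$, and $\Sigma(X)=S$. ∎

**Remark.** The dimension in Theorem 1 is optimal for $p\ge1$, which includes all $k$-intersection bodies. We do not claim optimality for $0<p<1$. Nor do we determine which sets of exponents occur in a given fixed dimension.
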